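# Global identifiability of counterfactuals in monotone structural equation models

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a monotone structural equation model, each variable is a function of its parents and of an error term, and it increases with the error. We treat acyclic models with arbitrary hidden confounding, observed passively and under an arbitrary collection of experiments. We give a necessary and sufficient graphical condition for identifiability of any counterfactual, including nested and path-specific ones. The same condition governs the counterfactual of a single unit and its distribution in the population. For ordinary interventions, the condition is also necessary in linear Gaussian models, and hence exact for every class in between. Two new rules complete the identification calculus of Tian and Pearl for these models.

## 1. Introduction

Let $G=(V,D,B)$ be an acyclic mixed graph with directed edges $D$ and bidirected edges $B$. We label the nodes $V=[m]=\{1,\dots,m\}$ so that $i\to j$ implies $i<j$, and write $\operatorname{pa}(j)$ for the parents of $j$. For $A\subseteq V$, let $G_A$ be the induced subgraph. A *sink* of $A$ is a node of $A$ without a child in $A$. The *districts* of $A$ are the connected components of the bidirected part of $G_A$.

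**Definition 1.** A *monotone model* for $G$ consists of equations
$$Y_j=f_j(Y_{\operatorname{pa}(j)},\varepsilon_j),\qquad j\in V,$$
and a distribution for $\varepsilon=(\varepsilon_1,\dots,\varepsilon_m)$ such that:

1. each $f_j$ is continuous and is an increasing bijection of $\mathbb R$ in its last argument;
2. the support of $\varepsilon$ is $\mathbb R^m$;
3. $\varepsilon_A$ and $\varepsilon_{A'}$ are independent whenever $A$ and $A'$ are disjoint and no bidirected edge joins them.

The class contains the linear Gaussian models, in which $f_j=\sum_{i\in\operatorname{pa}(j)}\lambda_{ij}Y_i+\varepsilon_j$ and $\varepsilon$ is centered normal. It also covers additive noise, location-scale and post-nonlinear equations.

We call the errors *edge-generated* if each $\varepsilon_j$ is a function of a private noise term and of hidden variables attached to the bidirected edges at $j$, all of these being independent. This implies property 3. Our counterexamples all have edge-generated errors, so the results hold under either reading of the bidirected edges.

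For $A\subseteq V$ and $x\in\mathbb R^{V\setminus A}$, let $Q_A(\cdot\mid x)$ be the distribution of $Y_A$ when the equations outside $A$ are replaced by $Y_{V\setminus A}=x$. Fix a family $\mathcal Z$ of subsets of $V$, the *experiments*, with $\varnothing\in\mathcal Z$. The data are the kernels $Q_{V\setminus Z}$ for $Z\in\mathcal Z$. Purely observational data correspond to $\mathcal Z=\{\varnothing\}$.

Two models with the same data are *indistinguishable*. A quantity is *identifiable* in a class of models if it agrees on every indistinguishable pair in the class [17]. Unless stated otherwise, the class is that of all monotone models for $G$.

Let $g_j(y)$ be the solution $e$ of $y_j=f_j(y_{\operatorname{pa}(j)},e)$. A unit observed at $Y=y$ has errors $g(y)$. For $v\notin X\subseteq V$, the value $Y_v^x$ that this unit would show under the intervention $Y_X=x$ is therefore a function of $(y,x)$. We call it the *response function* of $Y_v^x$.

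**Question 1.** Given $G$ and $\mathcal Z$, which counterfactuals have an identifiable response function, and which have an identifiable distribution?

The answer depends on one set for each node.

**Definition 2.** A set $K\subseteq V$ is a *$u$-tree* if $u$ is its only sink, it has a single district, and every experiment that meets $K$ contains $u$. The union of all $u$-trees is denoted $K(u)$.

The set $\{u\}$ is a $u$-tree, and so is any union of $u$-trees. Thus $K(u)$ is the largest one. To compute it, delete all nodes that lie in some experiment not containing $u$. Then alternately restrict to the ancestors of $u$ and to the district of $u$ until nothing changes. Throughout, a node counts among its own ancestors.

**Theorem 1.** *Let $v\notin X$, and let $W$ be the set of ancestors of $v$ in $G_{V\setminus X}$. The following are equivalent.*

- *(a) $K(u)\cap X=\varnothing$ for all $u\in W$.*
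- *(b) The response function of $Y_v^x$ is identifiable.*
- *(c) The distribution of $Y_v^x$ is identifiable for every $x$.*
- *(d) The mean of $Y_v^x$ is identifiable in linear Gaussian models for every $x$.*

Condition (a) is thus necessary and sufficient in every class of monotone models that contains the linear Gaussian ones.

**Example 1.** Take the edges $1\to2\to4$, $3\to4$, $1\leftrightarrow3$ and $2\leftrightarrow3$, with observational data. Without monotonicity, the effect of $Y_1$ on $Y_4$ is not identifiable, because $\{1,2,3\}$ and $\{2,3\}$ form a hedge [21]. Here $K(u)=\{u\}$ for every $u$. In monotone models the effect is therefore identifiable, even for a single unit.

Mediation analysis requires counterfactuals in which a variable takes different values along different paths.

**Definition 3.** A *term* for node $j$ is either a symbol, standing for a real value imposed on $j$, or an expression $Y_j(t_i:i\in\operatorname{pa}(j))$ in which each argument $t_i$ is a term for $i$. Terms of the second kind are *proper*.

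Given values $x$ for the symbols, a proper term is evaluated by applying $f_j(\cdot,\varepsilon_j)$ to the values of its arguments. Setting $\varepsilon=g(y)$ gives its response function. The term for $j$ without symbols is the factual variable $Y_j$. Placing the symbol $x_i$ at every occurrence of a node $i\in X$ gives $Y_v^x$.

Let $t$ be a term for $j$, and let $\pi$ be a directed path from $i$ to $j$, possibly of length zero. Following $\pi$ backward and passing to the corresponding argument at each step leads to the *subterm* $t_\pi$. It is undefined if a symbol is met before $i$ is reached. A directed path to $u$ is *internal* if all its nodes, except possibly the first, lie in $K(u)$.

**Definition 4.** A proper term $r$ for $u$ is *coherent* if:

- (C1) $r_\pi$ is a proper term for every directed path $\pi$ to $u$ within $K(u)$;
- (C2) $r_\pi=r_{\pi'}$ for any two internal paths $\pi,\pi'$ with the same first node.

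Under (C1), the subterms in (C2) are all defined. Both conditions can be checked in polynomial time by traversing $K(u)$ in decreasing order. The following theorem is our main result.

**Theorem 2.** *For any term $t$, the following are equivalent.*

- *(a) Every proper subterm of $t$ is coherent.*
- *(b) The response function of $t$ is identifiable.*
- *(c) The distribution of $t$ is identifiable for all values of its symbols.*

*If (a) fails, then two indistinguishable models with edge-generated errors give $t$ different finite means at some values of the symbols.*

The distribution of $Y$ is part of the data. Hence the joint distribution of several terms is identifiable if and only if each term satisfies (a). The same holds for their conditional distribution given any set of factual variables.

**Example 2.** Take $1\to2\to3$, $1\to3$ and $2\leftrightarrow3$, with observational data. Then $K(3)=\{2,3\}$. The response of $Y_3$ to an intervention on $Y_1$ is identifiable. The term $Y_3(x,Y_2(x'))$, which defines the natural direct effect, violates (C2).

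Now take $1\to2\to4$, $1\to3\to4$ and $2\leftrightarrow3$. The term $Y_4(Y_2(x),Y_3(x'))$ is identifiable, although $\{2,3\}$ is a recanting district in the sense of [19].

The positive results come from a calculus. Call a set *derivable* if it can be obtained from the sets $V\setminus Z$, $Z\in\mathcal Z$, by repeated use of four rules:

- (R1) delete a sink;
- (R2) pass to a district;
- (R3) take the union of two sets already obtained;
- (R4) take the intersection of two sets already obtained.

**Theorem 3.** *The kernel $Q_A$ is identifiable if and only if $A$ is derivable. This holds if and only if $K(u)\subseteq A$ for every $u\in A$.*

**Corollary 1.** *All terms are identifiable if and only if $K(u)=\{u\}$ for every $u$. For any $G$, this can be achieved with at most $\lceil\log_2m\rceil$ nonempty experiments. That many are needed when all pairs of nodes are joined by both kinds of edges.*

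*Proof.* If $K(u)=\{u\}$, every proper term for $u$ is coherent. Otherwise $K(u)$ contains a parent of $u$, and Theorem 1(a) fails for $v=u$ and $X=\operatorname{pa}(u)$.

All sets $K(u)$ are singletons if, for all $c<u$, some experiment contains $c$ but not $u$. To achieve this, put $j$ in the $k$th experiment when the $k$th binary digit of $m-j$ is one. In the complete graph the requirement is also necessary, since otherwise $\{c,u\}$ is a $u$-tree. It forces the $m$ nodes to have distinct membership patterns. ∎

Section 2 discusses related results, and Section 3 establishes the four rules. Necessity and sufficiency of our condition are shown in Sections 4 and 5, with three lemmas deferred to Section 6. Section 7 returns to linear models.

## 2. Prior work

Drton, Foygel and Sullivant [6] characterized the mixed graphs for which all parameters of the linear Gaussian model are globally identifiable from observational data. For acyclic graphs, their condition reads $K(u)=\{u\}$ for all $u$, with $\mathcal Z=\{\varnothing\}$.

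Our approach is built on their idea. They invert the model one node at a time and show that a minimal obstruction has a converging arborescence and a connected bidirected part. They then use a graph Laplacian to turn such a subgraph into a counterexample. We replace their rank condition by the uniqueness of triangular transport maps, a classical fact about the Knothe–Rosenblatt rearrangement [2].

For observational data, $K(u)$ is the reachable closure of Shpitser, Evans and Richardson [20]. Their arid projection of a linear model is close to the linear, observational case of sufficiency in Theorem 1.

Complete criteria are known when the equations are unrestricted. They cover interventions [9, 21], interventions under arbitrary experiments [13, 14], and counterfactuals and path-specific effects [1, 5, 19, 22]. Rules (R1) and (R2) are due to Tian and Pearl [23]. Examples 1 and 2 show that these criteria are no longer necessary under monotonicity. Our counterexamples borrow the device of summing along one tree and canceling along another from the parity models of [21]; see also [8]. The centered perturbations in Lemma 7 are related to those of Evans [7].

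Identification by monotonicity in a scalar error is familiar from Matzkin [15]. Without hidden confounding, counterfactuals in monotone models are known to be identifiable [3, 12, 16]. With confounding, the closest work is that of Nasr-Esfahany, Alizadeh and Shah [16], who give sufficient conditions for instrumental variable and backdoor structures. Those results, like the instrumental variable results in [4, 11, 24], assume some form of relevance or variability of the data distribution. We impose no such assumption, and our negative results do not conflict with theirs.

The requirement that an experiment contain one node but not another is the pair condition of Hyttinen, Eberhardt and Hoyer [10] for linear models. Saengkyongam and Silva [18] recover joint interventions from single ones under additive Gaussian noise. Zhao [25] compares the different readings of bidirected edges.

To our knowledge, no necessary and sufficient condition has been given for monotone models on general mixed graphs, even for observational data. Nor do we know of one for global identifiability of an individual effect in linear Gaussian models.

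## 3. Stepwise inversion

Call a continuous map $T:\mathbb R^A\to\mathbb R^A$ *triangular* if each $T_j$ depends only on the coordinates $i\le j$ and is an increasing bijection of $\mathbb R$ in coordinate $j$. Solving for one coordinate at a time shows that $T$ has a triangular inverse. Thus the triangular maps form a group. The map $g$ of a monotone model is an example.

**Lemma 1.** *Let $P$ be a distribution with support $\mathbb R^A$. Two triangular maps that carry $P$ to the same distribution are equal.*

*Proof.* It is enough to show that a triangular map $T$ preserving $P$ is the identity. Suppose $T_i(e)=e_i$ for all $i<j$. Fix $a\in\mathbb R$, and define the continuous function $b$ by $T_j(e_{<j},b(e_{<j}))=a$. The set
$$\{e:b(e_{<j})>a,\ e_j\le a\}$$
is contained in its preimage under $T$, which is
$$\{e:b(e_{<j})>a,\ e_j\le b(e_{<j})\}.$$
The two sets have the same probability. Hence the open set $\{a<e_j<b(e_{<j})\}$ is null and therefore empty, so $b\le a$. The symmetric argument gives $b\ge a$. Thus $T_j(e)=e_j$, and induction on $j$ finishes the proof. ∎

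Write $y\sim_Ay'$ if $g_A(y)=g_A(y')$. For $x\in\mathbb R^{V\setminus A}$, define the triangular map
$$\Gamma_x:\ y_A\mapsto g_A(y_A,x).$$
Then $Q_A(\cdot\mid x)$ is the distribution of $\Gamma_x^{-1}(\varepsilon_A)$, and it has full support.

**Lemma 2.** *The kernel $Q_A$ is identifiable if and only if the relation $\sim_A$ is identifiable.*

*Proof.* The triangular map $\Gamma_{x'}^{-1}\circ\Gamma_x$ carries $Q_A(\cdot\mid x)$ to $Q_A(\cdot\mid x')$. By Lemma 1, it is determined by $Q_A$. It sends $y_A$ to $y'_A$ exactly when $(y_A,x)\sim_A(y'_A,x')$.

Conversely, for any $y$ and $x$ there is a unique $y'\sim_Ay$ with $y'_{V\setminus A}=x$. If $y$ is drawn from the observational distribution, then $y'_A$ has distribution $Q_A(\cdot\mid x)$. ∎

**Lemma 3.** *If $A$ is derivable, then $Q_A$ and $\sim_A$ are identifiable.*

*Proof.* The kernels $Q_{V\setminus Z}$ are the data. We check each rule, using Lemma 2 to pass between kernels and relations.

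(R1) If $j$ is a sink of $A$, the equations in $A\setminus\{j\}$ do not involve $Y_j$. Hence $Q_{A\setminus\{j\}}$ is a margin of $Q_A$.

(R2) Let $C$ be a district of $A$, and put $C'=A\setminus C$. Consider two models with the same $Q_A$, and mark the objects of the second by a star. The triangular map $h=\Gamma^*_x\circ\Gamma_x^{-1}$ carries the distribution of $\varepsilon_A$ to that of $\varepsilon^*_A$. By Lemma 1 it does not depend on $x$, so $g^*_A=h\circ g_A$.

We show by induction that $h_j$ depends only on coordinates in the block, $C$ or $C'$, that contains $j$. The two cases are symmetric, so let $j\in C$. Put $I=C\cap[j]$ and $I'=C'\cap[j]$. By induction, $h_{I'}$ is a triangular map of $e_{I'}$ alone.

By property 3 in the second model, $h_I(\varepsilon_I,\varepsilon_{I'})$ is independent of $h_{I'}(\varepsilon_{I'})$, and hence of $\varepsilon_{I'}$. By property 3 in the first model, $\varepsilon_I$ is independent of $\varepsilon_{I'}$. The distribution of $h_I(\varepsilon_I,b)$ is therefore the same for almost every $b$. By continuity and full support, it is the same for every $b$. Each $h_I(\cdot,b)$ is triangular, so Lemma 1 shows that it does not depend on $b$.

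It follows that $g^*_C=h_C\circ g_C$ with $h_C$ bijective. The two models thus have the same relation $\sim_C$.

(R3) We have $y\sim_{A\cup A'}y'$ if and only if $y\sim_Ay'$ and $y\sim_{A'}y'$.

(R4) Since $g$ is a bijection of $\mathbb R^m$, we have $y\sim_{A\cup A'}y'$ replaced by a weaker requirement for the intersection: $y\sim_{A\cap A'}y'$ holds if and only if some $y''$ satisfies $y\sim_Ay''$ and $y''\sim_{A'}y'$. ∎

**Remark 1.** With positive densities, these steps are explicit. The transport in Lemma 2 matches successive conditional quantiles, and (R2) is the product formula of [23].

For (R3), compute the new point one coordinate at a time, using the transport of a set that contains that coordinate. For (R4), visit the nodes $j\notin A\cap A'$ in increasing order. Move coordinate $j$ to its imposed value by the transport for $A$ if $j\notin A$, and by that for $A'$ otherwise. Each move preserves $g_{A\cap A'}$ and all coordinates before $j$.

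## 4. Necessity of the graphical condition

Let $t$ be a term for $v$, and let $r$ be a proper subterm, for a node $u$, that is not coherent. Write $K=K(u)$. We first reduce the problem to the nodes up to $u$.

**Lemma 4.** *Suppose two monotone models for $G_{[u]}$ are indistinguishable under the experiments $Z\cap[u]$, $Z\in\mathcal Z$. Suppose that, at some values of the symbols, all terms for $u$ have finite means and the means of $r$ differ. Then the models extend to indistinguishable models for $G$ in which $t$ has different finite means. The extension preserves the properties of being linear Gaussian and of having edge-generated errors.*

*Proof.* For $j>u$, add to both models the equation
$$Y_j=\sum_{i\in\operatorname{pa}(j),\ i\ge u}\lambda_{ij}Y_i+\varepsilon_j,$$
with independent standard normal errors. The models remain indistinguishable. The difference between the two means of $t$ is
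$$\sum_\pi d_\pi\prod_{i\to j\in\pi}\lambda_{ij}.$$
Here $\pi$ runs over the directed paths from $u$ to $v$ with $t_\pi$ proper, and $d_\pi$ is the difference between the means of $t_\pi$. Distinct paths give distinct monomials, and some $d_\pi$ is nonzero. So the sum is nonzero for a suitable choice of the $\lambda_{ij}$. ∎

In both constructions below, the two models have the same equations and the same joint error distribution at the nodes before $u$. An experiment containing $u$ then cannot distinguish them. All other experiments avoid $K$, so only those need to be checked.

We use two trees on $K$. The first is a spanning tree of bidirected edges. The second is an arborescence converging to $u$, obtained by choosing a child $n(d)\in K$ of each $d\in K\setminus\{u\}$. Let $\pi(d)$ be the path from $d$ to $u$ in the arborescence.

**Proposition 1.** *If $r$ violates (C1), then two indistinguishable linear Gaussian models with edge-generated errors give $t$ different means at some values of the symbols.*

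*Proof.* There is a path $\pi$ to $u$ within $K$ such that $r_\pi$ is a symbol. Choose the arborescence to contain $\pi$.

Orient the edges of the bidirected spanning tree and attach independent standard normal variables to them. For $c\in K$, let $U_c$ be the sum over the incoming edges minus the sum over the outgoing edges. Then $\sum_{c\in K}U_c=0$, and the covariance matrix of $U$ is the Laplacian of the tree. Deleting row and column $u$ leaves a positive definite matrix.

Let $\eta$ and the errors outside $K$ be further independent standard normal variables. For $\alpha\in\mathbb R$, put $Y_j=\varepsilon_j$ for $j\in[u]\setminus K$, and
$$
\begin{aligned}
Y_c&=\sum_{d:\,n(d)=c}Y_d+\varepsilon_c, & \varepsilon_c&=U_c\qquad(c\in K\setminus\{u\}),\\
Y_u&=\alpha\sum_{d:\,n(d)=u}Y_d+\varepsilon_u, & \varepsilon_u&=\eta+\alpha U_u.
\end{aligned}\tag{4.1}
$$
The errors are edge-generated and have a nonsingular normal distribution. In an experiment that avoids $K$,
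$$Y_u=\alpha\sum_{c\in K}U_c+\eta=\eta.$$
The models are therefore indistinguishable for all $\alpha$.

Give every symbol the value one. The mean of $r$ is then $\alpha$ times the number of nodes $d$ for which $r_{\pi(d)}$ is a symbol. This number is positive, so Lemma 4 applies. ∎

**Proposition 2.** *If $r$ satisfies (C1) but violates (C2), then two indistinguishable monotone models with edge-generated errors give $t$ different finite means at some values of the symbols.*

Linear models do not suffice here, as Example 3 will show. We let the variables carry two signals. A coarse signal accumulates the errors along the arborescence. A fine signal, which does not disturb the coarse one, tells different subterms apart. We then amplify the fine signal along two routes whose contributions cancel in the data but not in $r$.

Let $p$ be the largest node from which two internal paths lead to different subterms of $r$. For $c\in K$ with $c>p$, all paths from $c$ to $u$ within $K$ lead to one subterm $r^c$. An internal path starting with $p\to c$ selects the argument of $r^c$ at $p$. Hence $p$ has distinct children $c_+,c_-\in K$ such that the arguments of $r^{c_+}$ and $r^{c_-}$ at $p$ differ. Call these arguments $r^+$ and $r^-$.

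Choose a smooth function $\sigma$ with $\sigma(a+1)=\sigma(a)+1$ and $\sigma=0$ on $[-\frac14,\frac14]$. Let $b$ be smooth, supported in $(-\frac14,\frac14)$ and equal to one near zero. Let $w$ be continuous and equal to the identity near zero, with $\sup|w|\,\sup|b'|<1$. Put
$$\theta(a,a')=a+b(a)w(a').$$
Then $\theta(\cdot,a')$ is an increasing bijection that fixes every point outside $(-\frac14,\frac14)$. Consequently,
$$\sigma(\theta(a,a'))=\sigma(a).\tag{4.2}$$

Let $\sigma_d=\sigma$ for $d\le p$, and let $\sigma_d$ be the identity for $d>p$. For a real parameter $\kappa$, put $\ell_j=0$ if $j\notin K$, and
$$\ell_j(y)=\sum_{d:\,n(d)=j}\sigma_d(y_d)+\kappa\bigl(1_{\{j=c_+\}}-1_{\{j=c_-\}}\bigr)y_p\qquad(j\in K).$$
Each $\ell_j$ depends only on $y_{\operatorname{pa}(j)}$. With further real parameters $\gamma_{ij}$, define
$$
f_j(y_{\operatorname{pa}(j)},e)=
\begin{cases}
\theta\Bigl(\ell_j(y)+e,\ \sum_{i\in\operatorname{pa}(j)}\gamma_{ij}y_i\Bigr),& j\le p,\\[4pt]
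\ell_j(y)+e,& p<j<u.
\end{cases}\tag{4.3}
$$
Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. Take the errors before $u$ to be independent with density
$$\rho(e)=\tfrac12\bigl(\varphi(e)+\varphi(e-1)\bigr).$$

The coarse signal is defined recursively, for $d\in K\setminus\{u\}$, by
$$s_d(e)=\sigma_d\Bigl(e_d+\sum_{d':\,n(d')=d}s_{d'}(e)\Bigr),\qquad N(e)=\sum_{d:\,n(d)=u}s_d(e).$$
The function $N$ is smooth and depends only on $e_{K\setminus\{u\}}$. Adding one to any of these coordinates adds one to $N$.

Let $\Delta$ be the value of $r^+$ minus the value of $r^-$, and put
$$\xi=\cos\bigl(\pi N(\varepsilon)\bigr),\qquad \xi_r=\cos\bigl(\pi(N(\varepsilon)+\kappa\Delta)\bigr).$$
Finally, let $\chi(e)=(\varphi(e-1)-\varphi(e))/(2\rho(e))$, so that $|\chi|<1$ and $\int\chi\rho=0$. The next three lemmas are proved in Section 6.

**Lemma 5.** *If $y$ satisfies the equations (4.3) at all nodes of $K\setminus\{u\}$, with errors $\varepsilon$, then $\ell_u(y)=N(\varepsilon)$. At the values of the arguments of $r$, the function $\ell_u$ equals $N(\varepsilon)+\kappa\Delta$.*

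**Lemma 6.** *The parameters $\gamma,\kappa$ and the values of the symbols can be chosen so that $E[\xi_r(\xi_r-\xi)]\ne0$.*

**Lemma 7.** *There is a $\delta\in(0,1)$ such that, for $\alpha\in\{0,\delta\}$, the positive density*
$$\Bigl(1+\alpha\cos\bigl(\pi N(e)\bigr)\chi(e_u)\Bigr)\prod_{j\le u}\rho(e_j)\tag{4.4}$$
*is that of an edge-generated error vector.*

*Proof of Proposition 2.* Make the choices in Lemmas 6 and 7. For $|a|\le1$, let
$$F_a(e)=\tfrac{1-a}2\,\Phi(e)+\tfrac{1+a}2\,\Phi(e-1),\qquad H_a=\Phi^{-1}\circ F_a.$$
The distribution function $F_a$ has density $(1+a\chi)\rho$. The map $H_a$ is an increasing bijection that carries this distribution to the standard normal, and $e-1\le H_a(e)\le e$.

Let $\psi$ be a positive continuous function on $[-1,1]$, to be chosen below. For $\alpha\in\{0,\delta\}$, define a model by the error density (4.4), the equations (4.3), and
$$f_u(y_{\operatorname{pa}(u)},e)=\psi(a)\,H_{\alpha a}(e),\qquad\text{where } a=\cos\bigl(\pi\ell_u(y)\bigr).$$
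Both models are monotone, and all terms for $u$ have finite means.

Given the earlier errors, $\varepsilon_u$ has distribution function $F_{\alpha\xi}$. Hence $\eta=H_{\alpha\xi}(\varepsilon_u)$ is standard normal and independent of them. In an experiment that avoids $K$, Lemma 5 gives $Y_u=\psi(\xi)\eta$. The two models are thus indistinguishable.

By Lemma 5 again, the value of $r$ is $\psi(\xi_r)H_{\alpha\xi_r}(\varepsilon_u)$. Put
$$J(a)=\int H_a\,\chi\rho=\tfrac12\int\bigl(H_a(e+1)-H_a(e)\bigr)\varphi(e)\,de.$$
This function is positive and continuous. Since $\int H_a\,dF_a=0$, we have $\int H_a\,dF_{a'}=(a'-a)J(a)$. The mean of $r$ is therefore
$$\alpha\,E\bigl[\psi(\xi_r)\,J(\alpha\xi_r)\,(\xi-\xi_r)\bigr].$$
It vanishes for $\alpha=0$, whatever $\psi$ is. For $\alpha=\delta$, the choices $\psi(a)=2/J(\delta a)$ and $\psi(a)=(2+a)/J(\delta a)$ give means that differ by $\delta E[\xi_r(\xi-\xi_r)]\neq0$. One of these choices thus gives a nonzero mean. Use it in both models and apply Lemma 4. ∎

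## 5. Sufficiency of the graphical condition

As in [6], the two graphical properties emerge from a minimality argument.

**Lemma 8.** *For every node $u$, there is a derivable set $L(u)$ with $u\in L(u)\subseteq K(u)$.*

*Proof.* Let $L(u)$ be the intersection of all derivable sets that contain $u$. The set $V$ is one of them, and $L(u)$ is derivable by (R4). By minimality and (R1), it has no sink other than $u$. By minimality and (R2), it has a single district. If $Z\in\mathcal Z$ does not contain $u$, then $L(u)\subseteq V\setminus Z$. Thus $L(u)$ is a $u$-tree. ∎

**Proposition 3.** *If every proper subterm of $t$ is coherent, then the response function of $t$ is identifiable.*

*Proof.* We use induction on $t$. The claim is trivial for a symbol, so let $t$ be a proper term for $u$. Take two indistinguishable models, marking the second by a star, and fix $y$ and $x$.

Let $i$ be a node of $K(u)$ or a parent of such a node. By coherence, all internal paths from $i$ lead to one subterm $t^i$, and $t^u=t$. Let $\tilde y_i$ be the response of $t^i$ at $(y,x)$ in the first model. Choose the remaining coordinates of $\tilde y$ arbitrarily.

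For $c\in K(u)$, the term $t^c$ is proper, and its arguments are the terms $t^i$ with $i\in\operatorname{pa}(c)$. Therefore
$$\tilde y_c=f_c\bigl(\tilde y_{\operatorname{pa}(c)},g_c(y)\bigr),$$
that is, $g_c(\tilde y)=g_c(y)$. In particular, $\tilde y\sim_{L(u)}y$ in the first model.

By Lemmas 3 and 8, the same relation holds in the second model. So $g_u^*(\tilde y)=g_u^*(y)$, or equivalently
$$\tilde y_u=f_u^*\bigl(\tilde y_{\operatorname{pa}(u)},g_u^*(y)\bigr).$$
By induction, $\tilde y_{\operatorname{pa}(u)}$ also lists the responses of the arguments of $t$ in the second model. The right-hand side is thus the response of $t$ in that model. ∎

*Proof of Theorem 2.* Proposition 3 shows that (a) implies (b). The distribution of $t$ is the image of the observational distribution under the response function, so (b) implies (c). Propositions 1 and 2 prove the last assertion, which shows that (c) implies (a). ∎

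*Proof of Theorem 1.* The proper subterms of $Y_v^x$ are the terms $Y_u^x$ with $u\in W$. Such a term satisfies (C1) exactly when $K(u)\cap X=\varnothing$. It then satisfies (C2), because the subterm reached by a path depends only on the first node of the path. Hence (a) implies (b) by Proposition 3. The implications from (b) to (c) and from (c) to (d) are immediate. If (a) fails, then (d) fails by Proposition 1. ∎

*Proof of Theorem 3.* If $A$ is derivable, then $Q_A$ is identifiable by Lemma 3. If $Q_A$ is identifiable, then Theorem 1 with $X=V\setminus A$ gives $K(u)\subseteq A$ for all $u\in A$. If these inclusions hold and $A\neq\varnothing$, then $A=\bigcup_{u\in A}L(u)$ is derivable by Lemma 8 and (R3). The empty set is derivable by (R1). ∎

## 6. Proofs of lemmas in Section 4

*Proof of Lemma 5.* We begin with the second claim. For $d\in K\setminus\{u\}$, let $z_d$ be the value of $r_{\pi(d)}$, and let $z^\pm$ be the values of $r^\pm$. By (C1), the term $r_{\pi(d)}$ is proper. Its argument at a node $d'$ with $n(d')=d$ is $r_{\pi(d')}$. Since $c_+,c_->p$, induction and (4.2) give
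$$\sigma(z_d)=s_d(\varepsilon)\qquad(d\le p).$$

Let $K_d$ be the set of nodes whose path in the arborescence contains $d$. For $d>p$ we have $r_{\pi(d)}=r^d$, and induction gives
$$z_d=s_d(\varepsilon)+\kappa\bigl(1_{\{c_+\in K_d\}}z^+-1_{\{c_-\in K_d\}}z^-\bigr).$$
At the node $u$ we have $K_u=K$, so the same summation gives $\ell_u=N(\varepsilon)+\kappa(z^+-z^-)$.

The first claim follows from the same calculation with $z_d=y_d$ and $z^+=z^-=y_p$. No equation outside $K\setminus\{u\}$ is used. ∎

*Proof of Lemma 6.* Near the origin, the equations (4.3) for $j\le p$ reduce to $f_j=e+\sum_i\gamma_{ij}y_i$. Fix $\gamma$, and let the errors and the values of the symbols be small. A term $q$ for $p$ then has the value
$$\sum_\pi a_\pi\prod_{i\to j\in\pi}\gamma_{ij}.$$
The sum runs over the directed paths to $p$ for which $q_\pi$ is defined. The coefficient $a_\pi$ is the symbol $q_\pi$ if that subterm is a symbol, and otherwise it is the error at the first node of $\pi$.

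Distinct paths give distinct monomials in $\gamma$, and the labels $a_\pi$ determine $q$. So $r^+$ and $r^-$ give different polynomials. Choose $\gamma$ such that their difference is a nonzero linear form in the errors and symbols. Choose a small point at which this form is nonzero, and fix the symbols accordingly. Continuity and full support yield $P(\Delta\ne0)>0$.

Neither $N(\varepsilon)$ nor $\Delta$ depends on $\kappa$. As $R\to\infty$, the average of $\xi_r(\xi_r-\xi)$ over $\kappa\in[0,R]$ tends to $\frac12$ where $\Delta\ne0$. It is zero where $\Delta=0$. By bounded convergence,
$$\frac1R\int_0^RE[\xi_r(\xi_r-\xi)]\,d\kappa\ \longrightarrow\ \tfrac12P(\Delta\ne0)>0.$$
Hence the expectation is nonzero for some $\kappa$. ∎

*Proof of Lemma 7.* For $\alpha=0$ the errors are independent, so we consider $\alpha=\delta$.

The function $\cos(\pi N(e))$ is smooth and changes sign when one is added to any coordinate in $K\setminus\{u\}$. Its Fourier series therefore contains only products of the functions $\cos(\pi qe_d)$ and $\sin(\pi qe_d)$ with $q$ odd. Each of these changes sign under a unit shift, and so has integral zero against $\rho$. Absorbing signs into the factor at $u$, we obtain
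$$\cos\bigl(\pi N(e)\bigr)\chi(e_u)=\sum_k\beta_k\prod_{c\in K}\chi_{k,c}(e_c),$$
with $\beta_k\ge0$, $|\chi_{k,c}|\le1$ and $\int\chi_{k,c}\,\rho=0$.

By smoothness, the coefficients decay faster than any power of the frequency. We can thus choose $\delta\in(0,1)$ such that the numbers $a_k=(\delta\beta_k)^{1/|K|}$ have sum less than one.

Attach to each edge of the bidirected spanning tree a sequence of fair signs indexed by $k$, all independent. Let $\zeta_{k,c}$ be the product of the $k$th signs on the edges at $c$. Every nonempty proper subset $S$ of $K$ contains exactly one endpoint of some tree edge. Therefore
$$E\prod_{c\in S}\zeta_{k,c}=\begin{cases}1,&S=\varnothing\text{ or }S=K,\\0,&\text{otherwise.}\end{cases}\tag{6.1}$$

Given the signs, draw the errors in $K$ independently from the probability densities
$$\rho(e_c)\Bigl(1+\sum_ka_k\zeta_{k,c}\chi_{k,c}(e_c)\Bigr).$$
Draw the other errors independently from $\rho$. The resulting vector is edge-generated.

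Expand the product of these densities, which converges absolutely, and average over the signs. By (6.1), a summand survives only if each index $k$ is chosen by no node or by all nodes of $K$. What remains is (4.4) with $\alpha=\delta$. ∎

## 7. Linear models

Theorem 1 decides global identifiability of each total effect in a linear Gaussian model. Individual edge coefficients can be treated as well.

**Corollary 2.** *The coefficient $\lambda_{pu}$ of an edge $p\to u$ is identifiable in linear Gaussian models if and only if $p\notin K(u)$ and $u$ is the only child of $p$ in $K(u)$.*

*Proof.* Consider the term for $u$ whose argument at $p$ is a symbol $x$ and whose other arguments are factual. Its response function is $y_u+\lambda_{pu}(x-y_p)$. Under the stated condition, the edge $p\to u$ is the only internal path that contains $p$, so the term is coherent. Factual terms are always coherent. Proposition 3 then identifies $\lambda_{pu}$.

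If $p\in K(u)$, choose $n(p)=u$ in (4.1), so that $\lambda_{pu}=\alpha$. Suppose instead that $p\notin K(u)$ has a child $c\in K(u)\setminus\{u\}$. In (4.1), add $Y_p$ to the equation for $c$ and $-\alpha Y_p$ to the equation for $u$. We still have $Y_u=\eta$ in every experiment that avoids $K(u)$, while $\lambda_{pu}=-\alpha$. In either case, extend the models to $G$ as in Lemma 4. ∎

For nested counterfactuals, linear and monotone models can give different answers.

**Example 3.** Take $1\to2\to3\to4$, $2\to4$, $2\leftrightarrow3$ and $2\leftrightarrow4$, with observational data, and let
$$t=Y_4\bigl(Y_2(x),\,Y_3(Y_2(x'))\bigr).$$
Here $K(4)=\{2,3,4\}$, and (C2) fails at node 2. So $t$ is not identifiable in monotone models.

Now consider a linear Gaussian model with covariance matrix $(\Sigma_{ij})$. If $\Sigma_{12}=0$, then $\lambda_{12}=0$ and $t$ equals the factual $Y_4$. Otherwise $\lambda_{12}=\Sigma_{12}/\Sigma_{11}$ and $\lambda_{23}=\Sigma_{13}/\Sigma_{12}$, which determines $\varepsilon_3$. The equations
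$$\operatorname{Cov}(Y_1,\varepsilon_4)=\operatorname{Cov}(\varepsilon_3,\varepsilon_4)=0$$
then form a linear system for $(\lambda_{24},\lambda_{34})$ with determinant $\Sigma_{12}\operatorname{Var}(\varepsilon_3)\neq0$. Thus $t$ is identifiable in linear Gaussian models.

## 8. Conclusion

Theorem 2 answers Question 1 for every acyclic mixed graph and every collection of experiments that includes passive observation. Monotonicity makes the identifiable kernels closed under unions and intersections. As a result, only subgraphs with a single sink obstruct identification, and a counterfactual is identifiable for each unit as soon as its distribution is identifiable.

The results concern scalar real-valued variables and identifiability over the whole model class. They do not describe the particular distributions at which a counterfactual is identified although the criterion fails, as can happen with a relevant instrument. That problem remains open, as do the extensions to directed cycles and to models in which only some equations are monotone.
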